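\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{corIntro}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\I}{\mathsf{I}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Nrad}{N_{\mathrm{rad}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
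\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Reducedness of the scheme of orthogonal frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\I(d,n)$ be the ideal generated by the orthogonality relations among $n$ vectors in a $d$-dimensional quadratic space. Casabella and Sammartano determined when it is a complete intersection, and proved that it is then radical. In characteristic zero, we find all pairs $(d,n)$ for which it is radical: this happens exactly when $d\le5$, or $\I(d-1,n-1)$ is a complete intersection, or $(d,n)=(11,10)$. Thus the radicality conjecture of Conca and Welker holds for all $n$ in dimension at most five, and fails in every higher dimension. The same classification holds in characteristic $p>2$ if $d$ is odd or $d\le(p+1)(p+2)$.
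\end{abstract}
\maketitle

\section{Introduction}

Fix a field $\kk$ of characteristic different from $2$, and a $d$-dimensional vector space $E$ with a non-degenerate symmetric bilinear form. Let $S$ be the ring of polynomial functions of $n$ vectors $v_1,\dots,v_n\in E$, and put
$$\I(d,n)=\big(\langle v_i,v_j\rangle : i<j\big),\qquad \R(d,n)=S/\I(d,n).$$
The reduction of the scheme $\X(d,n)=\operatorname{Spec}\R(d,n)$ is the {\bf variety of orthogonal frames} $\V(d,n)$. Our aim is to decide when the two coincide.

For the standard form, $\I(d,n)$ is the Lov\'asz-Saks-Schrijver ideal of the complete graph. Conca and Welker conjectured that it is always radical \cite[Conjecture 9.6]{CW}. This is clear for $d=1$ and is proved in \cite{HMMW} for $d=2$. Casabella and Sammartano found the range in which $\I(d,n)$ is a complete intersection and proved the conjecture there \cite[Theorem 1]{CS}. They also showed that $\X(d,n)$ is always generically reduced \cite[Theorem 7]{CS}. Xie \cite{X} has since determined, in characteristic zero, the log canonical threshold of $\I(d,n)$ and the part of the complete intersection range where the singularities are rational.

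The answer is given by the function
$$\Nrad(d):=\begin{cases}\infty&\text{if } d\le5,\\ 10&\text{if } d=11,\\ \left\lfloor\frac d2\right\rfloor+\left\lfloor\frac{3+\sqrt{4d-3}}2\right\rfloor&\text{otherwise.}\end{cases}$$

\begin{mainthm}\label{ThmZero}
In characteristic $0$, the ideal $\I(d,n)$ is radical if and only if $n\le\Nrad(d)$. Equivalently, it is radical if and only if $d\le5$, or $\I(d-1,n-1)$ is a complete intersection, or $(d,n)=(11,10)$.
\end{mainthm}

\begin{mainthm}\label{ThmP}
Let $\operatorname{char}\kk=p>2$. If $n>\Nrad(d)$, then $\I(d,n)$ is not radical. If $n\le\Nrad(d)$, then $\I(d,n)$ is radical, provided that $d$ is odd or $d\le(p+1)(p+2)$.
\end{mainthm}

We do not know whether the last proviso can be removed. The table compares $\Nrad(d)$ with the largest $n$ covered by \cite[Theorem 1]{CS}.
$$\begin{array}{c|cccccccccccc}
d&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
\text{complete intersection}&4&4&5&6&7&7&8&8&9&10&11&11\\
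\text{radical}&\infty&\infty&\infty&6&7&8&8&9&10&10&11&12
\end{array}$$
Since $\X(d,n)$ is generically reduced, we also answer the question of \cite[Section 8.6]{CS}.

\begin{corIntro}
If $n>\Nrad(d)$, then $\I(d,n)$ has an embedded prime.
\end{corIntro}

The proofs study $\R(d,n)$ through modules of covariants. We realize these on a Grassmannian, following the geometric technique of \cite{W} and its use by Sam, Snowden and Weyman \cite{SSW}. The weight argument that makes this characteristic-free is of the kind used in \cite{VdB,Te}. Most of our nilpotent elements come from the free resolutions of \cite{SSW}.

\subsection*{Organization of the paper}
Section \ref{SecPrelim} reduces the problem to covariants. Section \ref{SecFive} treats $d=5$ for all $n$. Section \ref{SecGrass} treats the other radical cases, including $(11,10)$. Section \ref{SecNil} constructs nilpotent elements. The main theorems are proved in Section \ref{SecProofs}, and Section \ref{SecOpen} lists open problems.

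\section{Preliminaries}\label{SecPrelim}

\subsection{Ground field and notation}
The form splits over a separable extension, and the split form is defined over the prime field, which is perfect. So radicality depends only on the characteristic, and we assume $\kk=\overline\kk$.

Choose a basis $f_1,\dots,f_d$ of $E$ with $\langle f_a,f_b\rangle=\delta_{a+b,d+1}$. Then $S$ is the coordinate ring of the space of $d\times n$ matrices with entries $x_{a,i}=\langle f_a,v_i\rangle$. The \emph{multidegree} of a polynomial lists its degrees in the columns. For $I\subseteq\{1,\dots,n\}$, let $[I]$ be the minor on the first $|I|$ rows and the columns $I$. For a partition $\nu$ with transpose $\nu'$, let $\FF_\nu$ be the span of the monomials $[I_1][I_2]\cdots$ with $|I_j|=\nu'_j$.

Put $F=\kk^n$. The polynomial ring $A=\Sym(S^2F)=\kk[g_{ij}]$ acts on $S$ by $g_{ij}\mapsto\langle v_i,v_j\rangle$. Set
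$$\oo=(g_{ij}:i\ne j),\qquad t_i=g_{ii},\qquad T=A/\oo=\kk[t_1,\dots,t_n],\qquad \mm=(t_1,\dots,t_n),$$
and $t_Q=\prod_{i\in Q}t_i$. Throughout, $q=\lfloor d/2\rfloor$ and $r=n-q$. By \cite[Theorem 1 and Proposition 4.4]{CS}, the ideal $\I(d,n)$ is a complete intersection if and only if $r\le1$ or
\begin{equation}\label{EqCI}
\tbinom{r+1}2\le n\quad(d\text{ even}),\qquad \tbinom r2\le n-1\quad(d\text{ odd}),
\end{equation}
and it is then radical. Let $H_j(d,n)$ be the Koszul homology of its generators.

\begin{lemma}\label{LemSlice}
There is a smooth faithfully flat $\kk[v_n][t_n^{-1}]$-algebra $A'$ such that
$$H_j(d,n)\otimes_{\kk[v_n]}A'\cong H_j(d-1,n-1)\otimes_\kk A',$$
compatibly with $t_1,\dots,t_{n-1}$ and the degrees in the first $n-1$ columns. If $\I(d,n)$ is not radical, then neither are $\I(d+1,n+1)$ and $\I(d,n+1)$.
\end{lemma}
\begin{proof}
Fix $e\in E$ with $\langle e,e\rangle=1$. Let $A'=\kk[\Ort(d)\times\kk^*]$, with $v_n=sg(e)$ at the point $(g,s)$. Write $v_i=g(v_i'+c_ie)$ with $v_i'\in e^\perp$. The generators become $sc_i$ and $\langle v_i',v_j'\rangle+c_ic_j$. This gives the isomorphism, which for $j=0$ is one of rings. For the last claim, note also that $\R(d,n)$ is a subring of $\R(d,n+1)$.
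\end{proof}

\subsection{Covariants}
We use the following facts about connected reductive groups \cite[II.4]{J}. A module is \emph{good} if it is filtered by duals of Weyl modules $\Delta(\lambda)$. Injective modules are good, as are tensor products and direct summands of good modules. We have $\Ext^i(\Delta(\lambda),M)=0$ for $M$ good and $i>0$. The $\GL(d)$-module $S$ is good. Since $\operatorname{char}\kk\neq2$, restriction from $\GL(d)$ to $\SO(d)$ and from $\SO(d)$ to $\SO(d-1)$ preserves goodness \cite{Br,vdK}.

\begin{lemma}\label{LemExact}
Let $M_1\to M_0\to M'$ be a complex with $M_1,M_0$ good. Call it $W$-exact if it becomes exact under $\Hom(W,-)$. If $W$ is filtered by Weyl modules $\Delta(\kappa)$ for which the complex is $\Delta(\kappa)$-exact, then it is $W$-exact. If it is $\Delta(\kappa)$-exact for all $\kappa$, then it is exact.
\end{lemma}
\begin{proof}
Let $\phi:W\to M_0$ map to zero in $M'$. Lift its restriction to the first step $\Delta(\kappa)\subseteq W$ to $M_1$, and extend the lift to $W$. After subtracting, $\phi$ factors through $W/\Delta(\kappa)$, and we use induction. The second claim follows because every finite dimensional module is a quotient of one with a Weyl filtration.
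\end{proof}

Let $G=\SO(d)$, with the Borel subgroup $B$ that acts by lower triangular row operations. The $B$-eigenvectors of weight $\lambda$ in $S$ form the $A$-module $M_\lambda=\Hom_G(\Delta(\lambda),S)$. Up to the action of $\Ort(d)$, we may take $\lambda$ to be a partition with at most $q$ parts. Put
$$N_\lambda=M_\lambda/\oo M_\lambda,\qquad C_\lambda=M_\lambda\otimes^L_AT.$$

\begin{definition}
The pair $(d,n)$ is {\bf strongly reduced} if $N_\lambda\to\kk[\V(d,n)]$ is injective for all $\lambda$. The {\bf torsion} of a $T$-module $N$ is $H^0_\mm(N)$.
\end{definition}

\begin{lemma}\label{LemStrong}
\begin{enumerate}
\item If $(d,n)$ is strongly reduced, then $\I(d,n)$ is radical.
\item If $\I(d,n)$ is a complete intersection, then $(d,n)$ is strongly reduced. If $\I(d-c,n-c)$ is a complete intersection, then $\dim H_j(C_\lambda)<c$ for $j\ge1$.
\item If $(d-1,n-1)$ is strongly reduced, then the kernel of $N_\lambda\to\kk[\V(d,n)]$ is torsion.
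\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{LemExact} to $S^{\binom n2}\to S\to\kk[\V(d,n)]$.

For (2), note that $\Hom_G(\Delta(\lambda),-)$ preserves the exactness of finite left resolutions by direct limits of good modules. Apply this to the Koszul complex, and to its localizations at $t_Q$ with $|Q|=c$. The latter are resolutions by Lemma \ref{LemSlice}.

For (3), let $\phi\in M_\lambda$ be homogeneous and vanish on $\V(d,n)$. The quadric $t_n=1$ is $G/H$, where $H=\SO(d-1)$ is the stabilizer of $e$. Setting $v_n=e$ turns $\phi$ into an $H$-map $\Delta(\lambda)\to\kk[v_i',c_i]$. By the hypothesis and Lemma \ref{LemExact}, this map is a combination of the $c_i$ and the $\langle v_i',v_j'\rangle+c_ic_j$ whose coefficients are $H$-maps. By Frobenius reciprocity these come from $G$-maps to $S/(t_n-1)$, which lift to $S$ since $S$ is good. So the class of $\phi$ lies in $(t_n-1)N_\lambda$. Being homogeneous, it is killed by a power of $t_n$. The same holds for every $t_i$.
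\end{proof}

\subsection{Torsion}
Let $C$ be a finite complex of finitely generated graded free $T$-modules in non-negative homological degrees. Then $H^i_\mm(C)=H_{n-i}(H^n_\mm(T)\otimes C)$. Recall also that if $\dim H\le c\le2$, then $\Ext^{n-c}_T(H,T)$ has depth at least $c$. Indeed, it is the module of homomorphisms from $H$ to a $c$-dimensional complete intersection.

\begin{lemma}\label{LemTorsion}
Let $N=H_0(C)$, and suppose $\dim H_j(C)\le1$ for $j\ge1$. There is an exact sequence
$$H^1_\mm(H_1(C))\to H^0_\mm(C)\to H^0_\mm(N)\to0.$$
Moreover, $N$ has torsion if and only if $\Ext^n_T(C,T)$ has torsion.
\end{lemma}
\begin{proof}
The triangle $\tau_{\ge1}C\to C\to N$ gives this sequence, and also
$$0\to\Ext^n_T(N,T)\to\Ext^n_T(C,T)\to\Ext^{n-1}_T(H_1(C),T).$$
The first module is dual to $H^0_\mm(N)$, and the last has no torsion.
\end{proof}

\section{Frames in dimension five}\label{SecFive}

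In this section $d=5$, and we prove the following.

\begin{thm}\label{ThmFive}
The pair $(5,n)$ is strongly reduced for every $n$.
\end{thm}

Let $\BB$ be the algebra generated by the minors $[i]$ and $[ij]$. We use some classical facts, see \cite{BV}. The space of $\GL(d)$-highest weight vectors of weight $\nu$ in $S$ is $\FF_\nu$. The algebra $\BB$ consists of the polynomials in the first two rows that are invariant under adding multiples of the first row to the second. Hence it contains all factors of its non-zero elements. The elements of $\BB$ that vanish whenever the columns in a set $J$ have rank at most $1$ form the ideal $([ij]:i,j\in J)$. Finally, for $|I|\ge|I'|$ and $c\in I'\setminus I$,
\begin{equation}\label{EqExchange}
[I][I']=\sum_{i\in I}\pm[I\text{ with $i$ replaced by }c]\,[I'\text{ with $c$ replaced by }i].
\end{equation}

\begin{lemma}\label{LemGen}
Each homogeneous element of $M_\lambda$ lies in $A\FF_\nu$ for some $\nu$ with $\nu_1'+\nu_2'\le5$.
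\end{lemma}
\begin{proof}
Let $\lambda=(k,l)$. The summand $(\bigwedge^2E)^{\otimes l}\otimes E^{\otimes(k-l)}$ of $E^{\otimes(k+l)}$ has a Weyl filtration starting with $\Delta(\lambda)$. So every element of $M_\lambda$ arises from a $G$-invariant that is multilinear in $k+l$ extra vectors, by evaluation at $(f_1\wedge f_2)^{\otimes l}\otimes f_1^{\otimes(k-l)}$. The invariants are spanned by products of inner products and at most one determinant \cite{DP}. Inner products of two extra vectors evaluate to zero, so the products without a determinant give $A\FF_\lambda$.

If there is a determinant and $k>0$, Cramer's rule lets us assume that it contains the first extra vector. If $l>0$, we may also assume that it contains the second, modulo terms symmetric in these two. We obtain $A\FF_\nu$ with $\nu=(k,l,1)$ if $l>0$, with $\nu=(k,1,1,1)$ if $k>l=0$, and with $\nu=(1^5)$ if $k=0$. In each case $|\nu|-|\lambda|$ is odd, so a homogeneous element involves only one of the two kinds.
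\end{proof}

We regard $f\in T\otimes\FF_\nu$ as a function of $t$ and of a matrix. On a frame we evaluate it with $t_i=\langle v_i,v_i\rangle$. Call $f$ \emph{negligible} if its image in $N_\lambda$ is zero.

The matrix of inner products between two lists of six vectors is singular. Let $Q,I,I'$ be disjoint, of total size $6$. Completing the lists $(v_Q,v_I)$ and $(v_Q,v_{I'})$ by constant vectors gives $G$-equivariant identities
\begin{equation}\label{EqMonomial}
t_Q\cdot(\text{any minor on the columns }I)\cdot(\text{any minor on the columns }I')\in\oo S.
\end{equation}
Next let $a\in\{2,3\}$, $|I|=4$ and $|I'|=6-a$. The lists $(v_I,f_1,f_2)$ and $(v_{I'},f_1,\dots,f_a)$ show that
$$\rho(I,I')=\sum_{Q\subseteq I\cap I',\ |Q|=4-a}\pm\,t_Q\,[I\setminus Q]\,[I'\setminus Q]$$
is negligible, together with its multiples by $T\otimes\BB$.

We first describe what follows from \eqref{EqMonomial} alone.

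\begin{lemma}\label{LemMinors}
Let $1\le s\le5$ and $\kappa_2'\le2$. Let $\phi\in\FF_\kappa$ be a multihomogeneous polynomial in at least $s$ columns, of positive degree in each. Suppose that, for $1\le e\le(s-1)/2$, it vanishes on every matrix that has rank at most $e$ after deleting some $s-1-2e$ columns. Then $\phi$ is a combination of \emph{wide} monomials, meaning those in which one or two factors cover at least $s$ columns.
\end{lemma}
\begin{proof}
Put $a=\kappa_1'$. If $a\ge s-1$, all monomials are wide. If $2a\le s-1$, then $\phi=0$, as it involves only $a$ rows. So let $a=s-2\in\{2,3\}$, and work modulo wide monomials.

For $|I|=a$ and $h\in\BB$, let $\bar h$ be obtained by replacing all columns outside $I$ by a single column $*$. Since $[I][ij]$ is wide for $i,j\notin I$, the class of $[I]h$ in the given multidegree depends only on $\bar h$. We show by induction on $k\le a$ that
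$$\phi\equiv\sum_{I\supseteq\{1,\dots,k\}}[I]h_I,\qquad\text{with }[1*]\cdots[k*]\text{ dividing }\bar h_I.$$
The case $k=0$ is clear.

Consider a monomial $[I][1e_1]\cdots[ke_k]h$ with all $e_i\notin I$, and a column $c\notin I$ that equals at most one $e_i$. Apply \eqref{EqExchange} to $[I]$ and a factor containing $c$, choosing $[ie_i]$ if $e_i=c$. The terms where $c$ replaces some $i\le k$ are zero or wide. The other terms have the same form as before, now with $c\in I$.

At least two columns lie outside $I$, and we may distribute them freely among the places of $*$. If $k<a$ and $k+1\notin I$, take $c=k+1$ and $e_1\ne c$. So we may assume that every $I$ contains $k+1$. On matrices of rank at most $1$ outside $I\setminus\{k+1\}$, only the term $[I]h_I$ survives. Hence $[k+1,*]$ divides $\bar h_I$, which completes the induction.

For $k=a$, take $e_1\ne e_2$ and $c\in\{e_1,e_2\}$, with $c\ne e_3$ if $a=3$. All resulting terms are zero or wide.
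\end{proof}

For a set $P$ of $1$ or $3$ columns, let $L_P$ be the locus where $t_j=0$ for $j\notin P$ and the columns outside $P$ have rank at most $(5-|P|)/2$. We give $t_i$ degree $2$ in column $i$.

\begin{prop}\label{PropLoci}
Let $n\ge6$ and $\nu_1'+\nu_2'\le5$. Let $f\in\mm\otimes\FF_\nu$ be multihomogeneous, of positive degree in each column. If $f$ vanishes on every $L_P$, then it is negligible.
\end{prop}
\begin{proof}
The $L_P$ are stable under scaling each $t_i$, so we may assume $f=t^\alpha\phi$. Let $Q$ be the support of $\alpha$ and $s=6-|Q|$. If $s\le0$, use \eqref{EqMonomial} with $I=I'=\varnothing$. Otherwise write $S=S'\otimes S''$, where $S'$ involves the columns in $Q$ and $S''$ the others. In the multidegree of $\phi$, consider the complex of $\GL(5)$-modules
$$\bigoplus_{I,I'}\textstyle\bigwedge^{|I|}E\otimes\bigwedge^{|I'|}E\otimes S''\longrightarrow S''\longrightarrow\kk[Z].$$
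Here $I,I'$ are disjoint sets outside $Q$ of total size $s$, the first map is given by products of minors, and $Z$ is the union of the loci in Lemma \ref{LemMinors}. By Laplace expansion, wide monomials lift to highest weight vectors of the first term. So the complex is $\Delta(\kappa)$-exact for $\kappa\subseteq\nu$.

View $\phi$ as a map $\Delta(\nu)\otimes S'^*\to S''$, with $S'$ taken in the relevant multidegree. Its image in $\kk[Z]$ is zero. The source has a Weyl filtration with weights $\kappa_i\le\nu_i$, and the factors with a negative entry admit no non-zero maps to $S''$. By Lemma \ref{LemExact}, $\phi$ lifts equivariantly to the first term. Now \eqref{EqMonomial} gives $t_Q\phi\in\oo M_\lambda$.
\end{proof}

Next consider four columns $1,2,3,*$. For $\{i,c,e\}=\{1,2,3\}$, put $Y_i=[i*]$, $\tau_i=t_ct_e$ and $\eta_i=\pm[ce*]$, with the cofactor signs. Then $\sum Y_i\eta_i=0$. Set
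$$\rho_0=\sum\tau_iY_i^2,\qquad \rho_i=t_c\eta_cY_e-t_e\eta_eY_c.$$

\begin{lemma}\label{LemFour}
Let $a=\nu_1'\le5-\nu_2'$. Let $f\in\kk[t_1,t_2,t_3]\otimes\FF_\nu$ be multihomogeneous, of degree at least $2$ in the column $*$, and vanish on the $4$-frames with $v_*$ isotropic. Over $\kk[t_1,t_2,t_3]\otimes\BB$, it is a multiple of $\rho_0$ if $a\le2$, a combination of $\rho_1,\rho_2,\rho_3$ if $a=3$, and zero if $a\ge4$.
\end{lemma}
\begin{proof}
The polynomial $\rho_0$ is irreducible. Take a general zero of it, consisting of $t$ and two rows. The kernel $K$ of the two rows projects isomorphically to $\{k\in\kk^3:\sum Y_ik_i=0\}$. The form $\sum t_ik_i^2$ has rank one on $K$, with radical spanned by $(\tau_iY_i)$. Choose a third row whose square agrees with this form on $K$. The last two rows can then be chosen so that the Gram matrix is $\operatorname{diag}(t_1,t_2,t_3,0)$. At this frame, $(\eta_i)$ is a non-zero multiple of $(\tau_iY_i)$, and $[123*]^2=\pm t_1t_2t_3[*]^2\ne0$.

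This settles $a\le2$. If $a=4$, then $f/[123*]$ is divisible by $\rho_0$ and does not involve the second row, so it is zero. The case $a=5$ is trivial.

Let $a=3$. By \eqref{EqExchange} we can write $f=\sum\eta_ih_i$. Then $\sum\tau_iY_ih_i=\rho_0h$ for some $h$. Replacing $h_i$ by $h_i-Y_ih$, we may assume $h=0$. It follows that $h_i=t_ih_i'$ and $\sum Y_ih_i'=0$. So $h_3'$ vanishes when the columns $1,2,*$ have rank one, that is, $h_3'\in(Y_1,Y_2,[12])$. As $h_3'$ has positive degree in $*$, relation \eqref{EqExchange} gives $h_3'\in(Y_1,Y_2)$. Since $Y_1,Y_2$ are coprime, $(h_i')$ is a combination of Koszul syzygies. These give the $\rho_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFive}]
By Lemma \ref{LemGen}, we must show that a multihomogeneous $f\in T\otimes\FF_\nu$ vanishing on all frames is negligible. For $n\le5$, use \eqref{EqCI} and Lemma \ref{LemStrong}. By induction, we may assume that $n\ge6$ and that $f$ has positive degree in each column. Put $a=\nu_1'$.

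\underline{Step 1: degree zero in $t$.} If $a\le2$, then $f=0$, because every matrix supported on the first two rows is a frame. If $a\ge3$, take the first $5-a$ rows arbitrary and the last $5-a$ rows zero. Let the $2a-5$ middle rows be supported on any $2a-5$ columns, where they form an orthonormal basis. This is a frame. Since $f$ is linear in the exterior product of the middle rows, $f=0$. From now on $f\in\mm\otimes\FF_\nu$.

\underline{Step 2: $f$ vanishes on $L_{\{i\}}$.} This is automatic if $a\ge4$. Otherwise, take two arbitrary rows, a third row supported on column $i$, and two zero rows. This is a frame, with $t_i$ arbitrary and the other $t_j$ zero. So the coefficient in $f$ of the pure power of $t_i$ vanishes on such matrices. That coefficient involves only three rows, and is unchanged by adding multiples of the first two to the third. Hence it vanishes whenever the columns other than $i$ have rank at most $2$.

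\underline{Step 3: triples.} We subtract negligible elements to make $f$ vanish on $L_P$ for all $|P|=3$, treating the triples in decreasing order of their sums. Step 2 applies to the modified $f$, so Proposition \ref{PropLoci} will finish the proof.

Fix $P$, with complement $J$, so $|J|\ge3$. Let $\bar f$ be obtained by setting $t_j=0$ and $v_j=v_*$ for $j\in J$. By multihomogeneity, $f$ vanishes on $L_P$ if and only if $\bar f=0$. Lemma \ref{LemFour} writes $\bar f$ as a combination of the $\rho_i$. It suffices to lift each term to a negligible element of the multidegree of $f$ that vanishes on the loci already treated. Coefficients are lifted by distributing the columns of $J$ among the places of $*$. Let $j\ne l$ denote elements of $J$.

If $a\le2$, then $\pm\rho_0$ lifts to $\rho(P\cup j,P\cup l)$. Its terms $t_{P\setminus i}[ij][il]$ vanish on $L_{P'}$ for every triple $P'\ne P$.

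If $a=3$, write $\bar f=\sum_{i\in P}\rho_ih_i$. Fix $i$, and let $Q=P\setminus i=\{c,e\}$. Then $\pm\rho_i$ lifts to
$$\rho(P\cup j,Q\cup l)=\pm t_c[eij][el]\pm t_e[cij][cl],$$
which vanishes on $L_{P'}$ for every triple other than $P$ and $Q\cup j$. If we can choose $j<i$, then $Q\cup j$ has not been treated yet, and we are done.

Otherwise $f$ already vanishes on $L_{Q\cup j}$ for all $j\in J$. Consider the points where $t_j=0$ and $v_j=u$ for all $j\notin Q$. There $f=0$, and $\partial f/\partial v_j=0$ for $j\in J$. Differentiating with respect to $u$ gives $\partial f/\partial v_i=0$ as well. So, for $t_i=0$, the polynomial $\bar f$ vanishes to order two along $v_i=v_*$. The same holds for $\rho_c$ and $\rho_e$, while $\rho_i$ vanishes to order exactly one. Hence $h_i\in(t_i,Y_i)$. Lift the factor $Y_i$ to $[ij']$ with $j'\in J\setminus\{j,l\}$. Both $t_i$ and $[ij']$ vanish on $L_{Q\cup j}$, so the lift of $\rho_ih_i$ vanishes there too.
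\end{proof}

\section{Covariants and Grassmannians}\label{SecGrass}

Assume $d\ge6$ and $r\ge2$. Let $\Gr$ be the Grassmannian with tautological sequence $0\to\cK\to F\otimes\cO\to\cQ\to0$, where $\cK$ has rank $r$. For a dominant weight $\beta$ of $\GL(q)$, let $\nabla_\beta\cQ$ be the corresponding Schur bundle. By Kempf's vanishing theorem \cite[II.4.5]{J}, it is the derived direct image of a line bundle on the flag bundle of $\cQ$. Put $\mathcal P=\cO$ for $d$ even and $\mathcal P=\Sym\cK$ for $d$ odd, and let
$$\mathcal C=\mathcal P\otimes^L_{\Sym(S^2\cK)}(T\otimes\cO).$$

\begin{prop}\label{PropModel}
We have $C_\lambda\cong R\Gamma(\Gr,\nabla_\lambda\cQ\otimes\mathcal C)$.
\end{prop}
\begin{proof}
Since $S$ is good, $M_\lambda=R\Gamma(B,S\otimes\kk_{-\lambda})$. Let $\Omega_k$ be the set of matrices whose first $k$ rows are independent. We claim that $S$ may be replaced here by $R\Gamma(\Omega_q,\cO)$.

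For $k\le q$, the locus $Z=\Omega_{k-1}\setminus\Omega_k$ is smooth, say with normal bundle $\mathcal N$. The local cohomology sheaf along $Z$ is filtered by the bundles $\mathcal E=\det\mathcal N\otimes(\Sym^j\mathcal N^*)^*$. We have $Z=B\times^{B'}Z'$, where $Z'\subseteq Z$ is defined by the vanishing of row $k$, and $B'\subseteq B$ omits the roots $\varepsilon_i-\varepsilon_k$ with $i<k$. So it suffices to show
$$R\Gamma\big(B',R\Gamma(Z',\mathcal E)\otimes\kk_{-\lambda}\big)=0.$$
Use the cocharacter for which the variables of row $k$ have weight $1$ and those of row $d+1-k$ have weight $-1$. The functions on $Z'$, the functions on the unipotent radical of $B'$, and $\kk_{-\lambda}$ all have weights $\le0$, while $\mathcal N$ has weight $-1$. The \v Cech--Hochschild complex for the unipotent radical therefore has no torus invariants. This proves the claim.

A matrix in $\Omega_q$ determines the flag of kernels of its first $k\le q$ rows, ending in a point $K$ of $\Gr$. It also determines its Gram form $g$ and, for $d$ odd, the restriction $w$ of its middle row to $K$. These data are subject only to $g|_K=0$ for $d$ even, and $g|_K=w^2$ for $d$ odd. The matrices with given data form a $B$-torsor. Hence
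$$M_\lambda=R\Gamma\big(\Gr,\nabla_\lambda\cQ\otimes\mathcal P\otimes_{\Sym(S^2\cK)}A\big).$$
Now apply $-\otimes_A^LT$.
\end{proof}

\begin{prop}\label{PropEven}
Let $d$ be even and $\binom r2\le n-2$, and put $\delta=\binom{r+1}2-n$. If the characteristic is $0$ or at least $\delta$, then $(d,n)$ is strongly reduced.
\end{prop}
\begin{proof}
Grade $N_\lambda$ so that polynomials of degree $|\lambda|+2s$ have degree $s$. Its non-zero elements of degree $0$ involve only the first $q$ rows, so they do not vanish on $\V(d,n)$. By \eqref{EqCI}, the ideal $\I(d-1,n-1)$ is a complete intersection. By Lemmas \ref{LemStrong} and \ref{LemTorsion}, it suffices to show $H^0_\mm(C_\lambda)_s=0$ for $s\ge1$.

Here $\mathcal C$ is the Koszul complex $\bigwedge^\bullet(S^2\cK)\otimes T$, and $H^n_\mm(T)$ lives in degrees $\le-n$. So it suffices to show $H^i(\nabla_\lambda\cQ\otimes\bigwedge^{n+i}S^2\cK)=0$ for $1\le i\le\delta$. This group is
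$$H^i\big(\Gr,\nabla_\beta\cQ\otimes\textstyle\bigwedge^uS^2\cK^*\big),\qquad u=\delta-i,\quad \beta_j=\lambda_j-r-1.$$

Suppose $\beta_q\ge0$. Since $u!$ is invertible, $\bigwedge^uS^2\cK^*$ is a summand of $(\cK^*)^{\otimes2u}$. It is therefore filtered by bundles $\nabla_\gamma\cK$ with $\gamma_1\le0$. The weights $(\beta,\gamma)$ are dominant, and Kempf's theorem applies.

Suppose $\beta_q<0$. Pass to the variety of flags $\cK\subset\cK_1\subset\dots\subset F$, and project by forgetting $\cK$. The fibers are copies of $\mathbb P^r$, on which our line bundle is $\cO(\beta_q)$. The sequence
$$0\to\cO(-1)\otimes\cK_1^*\to S^2\cK_1^*\to S^2\cK^*\to0$$
gives a left resolution of $\bigwedge^uS^2\cK^*$ of length $u$, by bundles that are fiberwise sums of $\cO(-j)$ with $j\ge0$. After twisting by $\cO(\beta_q)$, these have fiberwise cohomology only in degree $r$. So our group vanishes for $i<r-u$. This inequality holds because $\delta\le r-2$.
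\end{proof}

The exceptional pair $(11,10)$ is the first member of the next family.

\begin{prop}\label{PropBorder}
Let $d$ be odd and $n=\binom r2$ with $r\ge5$. If $r=5$, that is, $(d,n)=(11,10)$, then $(d,n)$ is strongly reduced. If $r\ge6$ and $\operatorname{char}\kk=0$, then $\I(d,n)$ is not radical.
\end{prop}
\begin{proof}
By \eqref{EqCI}, the ideal $\I(d-2,n-2)$ is a complete intersection. By Lemmas \ref{LemStrong} and \ref{LemTorsion}, $N_\lambda$ has torsion if and only if $D=\Ext^n_T(C_\lambda,T)$ does.

Over $\Sym(S^2\cK)$, the module $\Sym\cK$ is perfect of codimension $\binom r2=n$. Comparing canonical modules shows that its dual is $\Sym\cK\otimes(\det\cK)^{-r}$. Let $\cY=\mathcal H_0(\mathcal C)$, graded with $\cK$ in degree $1$ and $t_i$ in degree $2$. Proposition \ref{PropModel}, Serre duality and the right exactness of top cohomology give
$$D=\bigoplus_{k\ge0}D_k,\qquad D_k=\Hom(\cY_k,\cV)^*,\qquad \cV=\nabla_\beta\cQ,\quad \beta_j=\lambda_j-r.$$

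At $K\in\Gr$, the coordinates of $F$ restrict to $h_1,\dots,h_n\in K^*$. Evaluation at $h_i$, with $t_j=\delta_{ij}$, defines maps $\ev_k:\cY_k\to\cO^n$. They satisfy $\ev_{k+2}\circ(\sum t_i)=\ev_k$. For $k\ge2$ they are surjective outside the loci $h_i=0$, which have codimension $r$. So, if $k\ge2$ and $\cY_k$ has rank $n$, then
\begin{equation}\label{EqEv}
D_k\longrightarrow\Hom(\cO^n,\cV)^*
\end{equation}
is an isomorphism. If the points $h_i\in\mathbb P^{r-1}$ impose independent conditions on quadrics, the fiber of $\cY$ at $K$ is the quotient of $\Sym K$ by the $r$ quadrics through them.

Let $r=5$. Consider
$$Y=\kk[u_0,\dots,u_4]\big/\big(u_1^2-u_0u_1,\dots,u_4^2-u_0u_4,\ u_1u_2-u_3u_4\big).$$
These equations have exactly ten solutions in $\mathbb P^4$, and $Y/(u_0)$ has Hilbert function $1,4,5$, of total length ten. So $Y$ is Cohen--Macaulay and reduced, with Hilbert function $1,5,10,10,\dots$. It is thus a fiber of $\cY$. By semicontinuity, $\cY_k$ has rank $10$ for all $k\ge2$.

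The map \eqref{EqEv} is also injective for $k=0$, since $\ev_0$ splits. For $k=1$, its dual is the multiplication map $F^*\otimes H^0(\cV)\to H^0(\cK^*\otimes\cV)$. The target is zero if $\beta_q<0$. Otherwise the map is surjective, as is every product of sections of dominant line bundles on a flag variety \cite[II.14.20]{J}. Hence $\sum t_i$ is a non-zerodivisor on $D$, and no $N_\lambda$ has torsion. Since $(10,9)$ is strongly reduced by Proposition \ref{PropEven}, Lemma \ref{LemStrong}(3) completes this case.

Let $r\ge6$ and $\operatorname{char}\kk=0$. The quadratic Veronese image of $\mathbb P^{r-1}$ has codimension $n$. By the general position theorem \cite[III.1]{ACGH}, the span of $n+1$ general points on it meets it in a reduced set in linearly general position. So $n$ general points are cut out by quadrics as a scheme, and $\cY_k$ has rank $n$ for $k\gg0$. On the other hand,
$$\operatorname{rank}\cY_3\ge\tbinom{r+2}3-r^2>\tbinom r2.$$
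For $\cV=(\det\cQ)^b$ with $b\gg0$, we get $\dim D_3>\dim D_k$ for all large $k$. So $D$ has torsion, and so does $N_\lambda\subseteq\R(d,n)$. A torsion element vanishes on all frames with an anisotropic vector. These are dense, because for $d$ odd every isotropic subspace is orthogonal to an anisotropic vector, whose multiples can be added to $v_1$. The element is therefore nilpotent.
\end{proof}

\section{Nilpotent elements}\label{SecNil}

Until Lemma \ref{LemLift}, the characteristic is $0$. As an $\Ort(d)$-module, $S=\bigoplus V_\nu\otimes M^\nu$, summed over the partitions with $\nu_1'+\nu_2'\le d$ and $\nu_1'\le n$. Here $V_\nu$ is irreducible and $M^\nu\cong A\FF_\nu$ \cite{KV}. We place the generators of $M^\nu$ in degree $0$, and the $g_{ij}$ in degree $1$. Put
$$y_j=\tfrac d2+j-1-\nu_j',\qquad\text{so that}\quad |y_1|<y_2<y_3<\cdots.$$
The following is the main theorem of \cite[Section 4]{SSW}, with the Weyl group form of the modification rule written out; see also \cite{EW}.

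\begin{thm}[Sam--Snowden--Weyman]\label{ThmSSW}
The $\GL(F)$-equivariant minimal free resolution of $M^\nu$ has one summand $S_\mu F\otimes A$ for each subset $\Sigma\subseteq\{j:y_j\le n-d/2\}$ of even size. It lies in homological degree $\sum_{j\in\Sigma}(j-1)$ and is generated in degree $\sum_{j\in\Sigma}y_j$. The sequence $(\frac d2+j-1-\mu_j')_j$ is obtained by negating the $y_j$ with $j\in\Sigma$ and sorting.
\end{thm}

Let $C^\nu$ be this resolution tensored with $T$, and $N^\nu=H_0(C^\nu)\subseteq\R(d,n)$. Then $H_j(d,n)=\bigoplus V_\nu\otimes H_j(C^\nu)$. A torsion element of $N^\nu$ of positive degree is nilpotent, since it lies in $\mm\R(d,n)$ and is killed by a power of $\mm$.

\begin{prop}\label{PropOdd}
If $d$ is odd and $\binom{r-1}2+3\le n<\binom r2$, then $\I(d,n)$ is not radical.
\end{prop}
\begin{proof}
Put $\delta=\binom r2-n$, so $1\le\delta\le r-4$. By \eqref{EqCI}, the ideal $\I(d-2,n-2)$ is a complete intersection, so Lemma \ref{LemTorsion} applies to every $C^\nu$.

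For $r$ even, take $\nu=(r^q)$ and $\Sigma=\{2,\dots,r\}\setminus\{\delta+1\}$. For $r$ odd, take $\nu=(r^q,1)$ and $\Sigma=\{1,\dots,r\}\setminus\{\delta+1\}$. In both cases $|y_j|=j-\frac12$ for $j\le r$, and $y_{r+1}>n-d/2$. All partitions in the resolution have $\mu_1\le r$. The one given by $\Sigma$ lies in homological degree $n$ and has size $rn-2\delta-2$. Since $2\delta+2\le n$, the module $C^\nu_n$ has a generator whose multidegree $\omega$ has $2\delta+2$ entries $r-1$, and all other entries $r$.

Let $w=\omega-(2,\dots,2)$. No generator of $C^\nu$ has an entry larger than $r$ in its multidegree. So, in multidegree $w$, the complex $H^n_\mm(T)\otimes C^\nu$ involves only the socle of $H^n_\mm(T)$. Its differentials there vanish by minimality, and $H^0_\mm(C^\nu)_w\ne0$. Note that $|w|=rq+r-2>|\nu|$. By Lemma \ref{LemTorsion} and the \v Cech complex, it remains to show that $H_1(d,n)[t_i^{-1}]_w=0$ for all $i$.

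Any $n-1$ entries of $w$ have sum at most $rq+1$. By Lemma \ref{LemSlice}, it suffices to show that $H_1(2q,n-1)$ vanishes in polynomial degrees $\le rq+1$. Apply Theorem \ref{ThmSSW} to a partition $\kappa$ for this pair. The $y_j$ are integers, and the bound is $y_j\le r-1$. If fewer than $r$ indices meet the bound, then $C^\kappa$ has length at most $\binom{r-1}2\le n-1$. Its higher homology has finite length, so it vanishes by the acyclicity lemma. Otherwise $y_j=j-1$ for $j\le r$. Then $|\kappa|\ge rq$, and $H_1(C^\kappa)$ lies in polynomial degrees $\ge rq+2$.
\end{proof}

\begin{prop}\label{PropTriangular}
If $d$ is even and $n=\binom r2+1$ with $r\ge4$, then $\I(d,n)$ is not radical.
\end{prop}
\begin{proof}
Take $\nu=(r^q)$ and $C=C^\nu$. Then $y_j=j-1$ for $j\le r$, and $y_{r+1}>r$. So the resolution is linear of length $n-1$. Its last two partitions are $(r^{n-2},r-2)$ and $(r^{n-1})$. Up to a power of $\det F$, the dual of its last differential is a non-zero equivariant map $S_{(r,2)}F\otimes A\to S^rF\otimes A$. By Pieri's rule, such a map is unique up to a scalar. By Theorem \ref{ThmSSW}, it presents the module $M^{(r)}$ for $\Ort(2)$.

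Thus $D=\Ext^{n-1}_T(C,T)$ is isomorphic to the $T$-submodule of
$$\R(2,n)=\kk[x,z]/(x_iz_j+x_jz_i:i<j),\qquad t_i=2x_iz_i,$$
generated by the monomials of degree $r$ in $x$. These generators have degree $1-n$ in $D$. In $\R(2,n)$ we have $t_ix_j^2=-t_jx_i^2$ for $i\ne j$. Hence the fractions $x_1^{r-4}x_i^4/t_i^2$ glue to a section $\sigma$ of $D$ on the punctured spectrum of $T$, of degree $-n-1$. Evaluation on orthogonal bases $v_1,v_2$ shows that $\sigma\ne0$ at the prime $\mathfrak p=(t_3,\dots,t_n)$.

By \eqref{EqCI}, the ideal $\I(d-3,n-3)$ is a complete intersection, so $\dim H_j(C)\le2$ for $j\ge1$. This gives an exact sequence
$$\Ext^{n-1}_T(N^\nu,T)\to D\to\Ext^{n-2}_T(H_1(C),T)\to\Ext^n_T(N^\nu,T).$$
The first module vanishes at $\mathfrak p$, and the third has depth at least $2$. So $\sigma$ defines a non-zero element of the third module, in a degree where $D$ is zero. Therefore $\Ext^n_T(N^\nu,T)_{-n-1}\ne0$. By local duality, $N^\nu$ has torsion in degree $1$.
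\end{proof}

\begin{remark}
For $(d,n)=(6,7)$ there is an explicit nilpotent, in the spirit of Kostant's work on commutative subalgebras \cite{Ko}. Let $\phi$ be the $7\times7$ determinant whose $i$-th column consists of $t_i$ and the $x_{a,i}x_{b,i}$ with $a\le b\le3$. The squares $v_i^2\in S^2E$ of a frame span at most six dimensions, so $\phi$ vanishes on $\V(6,7)$. View polynomials of multidegree $(2,\dots,2)$ as multilinear functions of seven self-adjoint operators. The antisymmetrization of an element of $\I(6,7)$ vanishes on commuting operators. But the identity and $S^2\langle f_4,f_5,f_6\rangle$ span a commutative space on which $\phi\ne0$.
\end{remark}

\begin{lemma}\label{LemLift}
If $\I(d,n)$ is radical in some characteristic $p>2$, then it is radical in characteristic $0$.
\end{lemma}
\begin{proof}
Let $W$ be the ring of Witt vectors of $\kk$, and $\R_W$ the corresponding ring over $W$. By Witt's theorem, an element of $\Ort(d)$ moves a given frame so that its anisotropic vectors are multiples of standard orthonormal vectors, and the others lie in a standard isotropic subspace orthogonal to these. Such a frame lifts to $W$. Since $\Ort(d)$ is smooth over $W$, every frame lifts.

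Let $\mathfrak a\subseteq\R_W$ be the homogeneous ideal of elements vanishing on all $W$-points. As $\R_W/(p)$ is reduced, $\mathfrak a\subseteq p\R_W$. Hence $\mathfrak a=p\mathfrak a$, and $\mathfrak a=0$ by Nakayama's lemma in each degree. So $\R_W$ and $\R_W[1/p]$ are reduced.
\end{proof}

\section{Proof of the main results}\label{SecProofs}

We prove Theorems \ref{ThmZero} and \ref{ThmP} together. For $d\ge6$, condition \eqref{EqCI} shows that $\I(d-1,n-1)$ is a complete intersection exactly when
\begin{equation}\label{EqRange}
r\le1\quad\text{or}\quad(r-1)(r-2)<d,
\end{equation}
that is, when $r\le(3+\sqrt{4d-3})/2$. So the two formulations of Theorem \ref{ThmZero} agree.

\subsection{Radical cases}
We use Lemma \ref{LemStrong}(1) throughout. The case $d\le5$ follows from Theorem \ref{ThmFive} and Lemma \ref{LemSlice}, and the pair $(11,10)$ from Proposition \ref{PropBorder}.

Assume $d\ge6$ and \eqref{EqRange}. If $d$ is odd or $r\le1$, then $\I(d,n)$ is a complete intersection, hence radical. Otherwise \eqref{EqRange} says $\binom r2\le n-2$, and Proposition \ref{PropEven} applies unless the characteristic is a prime $p<\delta$. In that event $r\ge\delta+2\ge p+3$, so $d>(p+1)(p+2)$.

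\subsection{Non-radical cases}
By Lemma \ref{LemLift}, we may work in characteristic $0$. By Lemma \ref{LemSlice}, it suffices to treat $n=\Nrad(d)+1$ for each $d\ge6$.

Let $d\ge7$ be odd and $d\ne11$. Then $n$ is the least value for which \eqref{EqCI} fails, so
$$\tbinom{r-1}2+2\le n\le\tbinom r2.$$
Since $q=n-r\ge3$, we have $r\ge5$. If $n=\binom{r-1}2+2$, apply Proposition \ref{PropTriangular} to $(d-1,n-1)$, and then Lemma \ref{LemSlice}. If $n=\binom r2$, then $r\ge6$ because $d\ne11$, and Proposition \ref{PropBorder} applies. The values in between are covered by Proposition \ref{PropOdd}. In particular $\I(9,9)$ is not radical, and so neither is $\I(11,11)$. This settles all odd $d$.

For even $d\ne6,12$, we have $\Nrad(d)=\Nrad(d-1)+1$, and Lemma \ref{LemSlice} applies. The remaining pairs $(6,7)$ and $(12,11)$ are the cases $r=4,5$ of Proposition \ref{PropTriangular}. \qed

\section{Open problems}\label{SecOpen}

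\subsection{Small characteristic}
The only cases left undecided have $d$ even and $0<\operatorname{char}\kk<\binom{r+1}2-n\le r-2$. The first is $(d,n)=(22,17)$ in characteristic $3$.

\begin{que}
Is $\I(d,n)$ radical in these cases?
\end{que}

\subsection{Equations of the variety}
Our arguments detect nilpotent elements, but do not describe all of them.

\begin{que}
For $n>\Nrad(d)$, what are the embedded primes of $\I(d,n)$, and what generates the ideal of $\V(d,n)$?
\end{que}

\begin{thebibliography}{HMMW}
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer (1985).
\bibitem[Br]{Br} J. Brundan, \emph{Dense orbits and double cosets}, in: Algebraic groups and their representations, Kluwer (1998), 259--274.
\bibitem[BV]{BV} W. Bruns, U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer (1988).
\bibitem[CS]{CS} L. Casabella, A. Sammartano, \emph{The variety of orthogonal frames}, arXiv:2512.25058.
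\bibitem[CW]{CW} A. Conca, V. Welker, \emph{Lov\'asz-Saks-Schrijver ideals and coordinate sections of determinantal varieties}, Algebra Number Theory {\bf13} (2019), 455--484.
\bibitem[DP]{DP} C. De Concini, C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. {\bf21} (1976), 330--354.
\bibitem[EW]{EW} T. Enright, J. Willenbring, \emph{Hilbert series, Howe duality and branching for classical groups}, Ann. of Math. {\bf159} (2004), 337--375.
\bibitem[HMMW]{HMMW} J. Herzog, A. Macchia, S. Saeedi Madani, V. Welker, \emph{On the ideal of orthogonal representations of a graph in $\mathbb R^2$}, Adv. Appl. Math. {\bf71} (2015), 146--173.
\bibitem[J]{J} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc. (2003).
\bibitem[KV]{KV} M. Kashiwara, M. Vergne, \emph{On the Segal-Shale-Weil representations and harmonic polynomials}, Invent. Math. {\bf44} (1978), 1--47.
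\bibitem[Ko]{Ko} B. Kostant, \emph{Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology {\bf3} (1965), 147--159.
\bibitem[SSW]{SSW} S. Sam, A. Snowden, J. Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. {\bf19} (2013), 655--698.
\bibitem[Te]{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. {\bf152} (2000), 1--43.
\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Cohen-Macaulayness of modules of covariants}, Invent. Math. {\bf106} (1991), 389--409.
\bibitem[vdK]{vdK} W. van der Kallen, \emph{Steinberg modules and Donkin pairs}, Transform. Groups {\bf6} (2001), 87--98.
\bibitem[W]{W} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Univ. Press (2003).
\bibitem[X]{X} Y. Xie, \emph{Sharp FRS and singularity thresholds for off-diagonal Gram maps}, arXiv:2610.02585.
\end{thebibliography}
\end{document}
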